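\documentclass[11pt]{article}
\usepackage[margin=1in,a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\err}{err}
\newcommand{\tp}{^{\intercal}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\begin{document}

\title{Estimation of a Multiplicative Covariance Structure When the Ordering of the Variables Is Unknown}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent A Kronecker product model presupposes that the $n$ variables have been arranged in a multiway array. We study the model with many sub-matrices of bounded size when the arrangement, the dimensions of the array and the sub-matrices are all unknown. A \textit{fixed} number $T$ of Gaussian observations suffices to learn all three as $n\to\infty$, and we find the sharp threshold. Let $\Theta$ be the correlation matrix and $h=-n^{-1}\log\det\Theta$. If $Th$ exceeds $2\log n$ by a constant factor, the maximum likelihood estimator finds the dimensions, estimates the covariance matrix consistently, and misplaces a polynomially small fraction of the variables. If $Th$ falls short of $2\log n$ by a constant factor, no estimator places a positive fraction correctly, even when the sub-matrices are known. For $2\times2$ correlation sub-matrices, recovery is exact at the same threshold. For general sub-matrices it is exact once $T$ exceeds a constant. The estimator then coincides with the one that is told the ordering. A single observation can be enough.

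\begin{description}
\item[Keywords:] Kronecker product; matrix logarithm; model selection; multiway array data; permutation recovery.
\item[JEL classification] C13; C52; C55.
\end{description}
\end{abstract}

\section{Introduction}

Portfolio choice, generalized least squares and tests on many means all require an estimate of a large covariance matrix. When the dimension $n$ exceeds the sample size $T$, such an estimate has to rest on some structure. The Kronecker product model
\[
\Sigma=\Sigma_1\otimes\Sigma_2\otimes\cdots\otimes\Sigma_v
\]
is among the most parsimonious. \cite{HLT} studied it with sub-matrices of bounded size and $v\to\infty$, so that there are only $O(\log n)$ parameters. Later work has shown that these parameters can be estimated accurately even when $T$ is fixed.

This theory takes as given which variable occupies which cell of an $n_1\times\cdots\times n_v$ array. The model is not invariant to reordering the variables, and data such as a cross-section of stock returns come with no array. The arrangement is then a further parameter, with about $n!$ possible values. It carries far more information than all the sub-matrices together, so it is the main obstacle to using the model on such data.

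One might expect that learning the arrangement requires $T$ of order at least $\log n$. With fewer observations, many pairs of unrelated variables have larger sample correlations than the most strongly related pairs. We show that this expectation is wrong. The number of observations needed is a constant, namely
\begin{equation}\label{Tstar}
T^*=\frac{2n\log n}{-\log\det\Theta},
\end{equation}
where $\Theta$ is the correlation matrix. Above $T^*$, maximum likelihood recovers the factorization, the sub-matrices and almost all of the ordering. Below $T^*$, no method recovers a positive fraction of it. In the leading case of $2\times2$ correlation sub-matrices, \textit{every} variable is placed correctly above $T^*$, so not knowing the ordering costs nothing asymptotically.

The usual union bound cannot give these results. The Bhattacharyya distance between two orderings is at most of order $n\sqrt{\log n}$, whereas $\log n!$ is of order $n\log n$. We split the data into a coarse part, carried by $n^{1-c}$ eigenvectors, and an independent fine part. The coarse part reduces the orderings that can compete with the truth to a short list. The fine part eliminates the wrong members of that list. Exact recovery needs in addition an isoperimetric inequality for conditional variances.

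These results concern statistical limits. They assume a correctly specified Gaussian model, and the estimator involves a search over orderings. We also give an elementary polynomial-time procedure, which allows unrestricted variances but needs $T$ of order $\log n$.

\subsection{Literature Review}

\cite{HLT} proposed minimum distance and one-step estimators for $n<T$, and \cite{LT} relaxed the restriction to $\log^3n/T\to0$. For Gaussian data, \cite{FORW} obtained nearly optimal bounds for the maximum likelihood estimator (MLE) with no restriction on condition numbers, and \cite{HC} sharpened their sample size requirement. The array is known in all of these articles.

\cite{WL} reordered variables to reveal banded or block structure. The closest general theory is that of \cite{HRS}, who estimated the permutation linking two Gaussian samples with the same unstructured covariance matrix. Their guarantee, which is for Frobenius loss, needs a sample size of order $n\log n$. We know of no earlier result that recovers a Kronecker structure under an unknown ordering with $T$ bounded.

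Sharp thresholds for permutations are known when the noise is independent. Examples are database alignment (\cite{DCK}), geometric matching (\cite{KNW}), shuffled regression (\cite{LWX}) and planted subgraphs (\cite{MNSSZ}, \cite{HL}). We borrow from this literature the counting of close pairs and the decomposition of a permutation into cycles. Our problem has no second data set, no observed design and no independent noise. The bound on likelihood ratios that we use is a conditional version of the affinity bound of \cite{LeCam}. Lemma \ref{lem:rigid} is in the spirit of the stability results of \cite{PRS}, and Lemma \ref{lem:iso} is a Gaussian analogue of the edge-isoperimetric inequality of \cite{Harper}.

\subsection{Roadmap}

Section \ref{sec:model} sets out the model. Section \ref{sec:mle} gives the rate of convergence, the lower bound and the results on exact recovery. Section \ref{sec:alg} gives the polynomial-time procedure, and Section \ref{sec:conc} lists what remains open. All proofs are in the Appendix.

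\subsection{Notation}

Write $[k]:=\{1,\ldots,k\}$. The Frobenius, spectral and entrywise maximum norms are $\|\cdot\|_F$, $\|\cdot\|_{\ell_2}$ and $\|\cdot\|_\infty$. For a vector, $|\cdot|$ is the Euclidean norm. We write $A\preceq B$ if $B-A$ is positive semidefinite. For a positive definite $n\times n$ matrix $A$ and an $n\times T$ matrix $W$, put
\[
\|W\|_A^2:=\tr(W\tp A^{-1}W).
\]
Limits are taken as $n\to\infty$. We abbreviate ``with probability approaching one'' to w.p.a.1. All such statements are uniform over the parameters considered.

\section{The Kronecker Product Model with Unknown Ordering}\label{sec:model}

Fix an integer $\bar n\ge2$ and a constant $\kappa\in(0,1)$. Call a symmetric $k\times k$ matrix, $2\le k\le\bar n$, \textit{admissible} if its eigenvalues lie in $[\kappa,1/\kappa]$ and all off-diagonal entries of its logarithm are at least $\kappa$ in absolute value. The last condition identifies the factorization. It excludes, for instance, a $4\times4$ sub-matrix that is itself a Kronecker product.

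Let $\mathcal K_n$ be the set of products $\Sigma=\Sigma_1\otimes\cdots\otimes\Sigma_v$ of admissible sub-matrices whose sizes satisfy $n_1\cdots n_v=n$. The number $v$ and the sizes vary over $\mathcal K_n$, and always $v\asymp\log n$. The rows of $\Sigma$ are indexed by the array $X:=[n_1]\times\cdots\times[n_v]$. We call $j$ a \textit{mode} and $x_j$ the \textit{level} of the point $x\in X$ in that mode. An \textit{ordering} is a bijection $\pi:[n]\to X$, and $\Sigma^\pi$ is the matrix with entries $\Sigma_{\pi(i),\pi(i')}$.

\begin{assumption}\label{ass}
The vectors $y_1,\ldots,y_T$ are independent $N(0,\Sigma^\pi)$, for some $\Sigma\in\mathcal K_n$ and some ordering $\pi$. The sample size $T\ge1$ is fixed.
\end{assumption}

If the mean is unknown, one can use $T-1$ orthonormal contrasts of the observations, at the cost of one observation. If the variances are unrestricted but known, one can standardise and apply the model to the correlation matrix.

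Let $\Theta=\Theta_1\otimes\cdots\otimes\Theta_v$ be the correlation matrix of $\Sigma$, and define
\[
h:=-\frac1n\log\det\Theta=-\sum_{j=1}^v\frac1{n_j}\log\det\Theta_j .
\]
We have $h\asymp\log n$ (Lemma \ref{lem:basic}), so $T^*=2\log n/h$ is bounded.

Call two points of $X$ \textit{adjacent} if they differ in exactly one mode. As in \cite{HLT},
\begin{equation}\label{loglin}
\log\Sigma=\sum_{j=1}^vI_{n_1}\otimes\cdots\otimes\log\Sigma_j\otimes\cdots\otimes I_{n_v}.
\end{equation}
So an off-diagonal entry of $\log\Sigma$ is at least $\kappa$ in absolute value if its indices are adjacent, and is zero otherwise.

The names of the modes and of the levels are not identified. A \textit{relabelling} is a bijection between two arrays that permutes the modes and permutes the levels within each mode. The class $\mathcal K_n$ is closed under relabelling. For an ordering $\tilde\pi:[n]\to\tilde X$, define
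\[
\err(\tilde\pi,\pi):=\min_\varphi\#\{i:\varphi(\tilde\pi(i))\ne\pi(i)\},
\]
where the minimum is over relabellings $\varphi:\tilde X\to X$. If there is none, put $\err(\tilde\pi,\pi):=n$.

\section{Maximum Likelihood Estimation}\label{sec:mle}

The MLE $(\hat\Sigma,\hat\pi)$ is any minimiser of
\[
\sum_{t=1}^Ty_t\tp\big(\tilde\Sigma^{\tilde\pi}\big)^{-1}y_t+T\log\det\tilde\Sigma
\]
over all $\tilde\Sigma\in\mathcal K_n$ and all orderings $\tilde\pi$. It exists by compactness. No penalty is put on the factorization.

\subsection{Rate of Convergence}

\begin{thm}\label{thm:upper}
Let Assumption \ref{ass} hold, and suppose that $Th\ge(2+\gamma)\log n$ for a constant $\gamma>0$. There is $c_0>0$, depending only on $\gamma,\kappa,\bar n$, such that the following hold w.p.a.1.
\begin{enumerate}[(i)]
\item $n^{-1}\|\log\hat\Sigma^{\hat\pi}-\log\Sigma^\pi\|_F^2\le n^{-c_0}$.
\item The sub-matrices of $\hat\Sigma$ have sizes $n_1,\ldots,n_v$ up to order, and $\err(\hat\pi,\pi)\le n^{1-c_0}$.
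\item After a relabelling that attains $\err(\hat\pi,\pi)$, we have $\|\Sigma^{-1/2}\hat\Sigma\Sigma^{-1/2}-I_n\|_{\ell_2}\le n^{-c_0}$.
\end{enumerate}
\end{thm}

\subsection{A Matching Lower Bound}

Let $\omega^2$ be the sum of the squared off-diagonal entries of $\log\Sigma$. By (\ref{loglin}), $\omega^2\ge\kappa^2nv$.

\begin{thm}\label{thm:lower}
Let Assumption \ref{ass} hold, and suppose that $Th\le(2-\gamma)\log n$ for a constant $\gamma>0$. Let $\Sigma$ be known and let $\pi$ be drawn uniformly at random. For every $\alpha\in(0,1)$ and all estimators $\tilde\pi$ and $\tilde\Omega$,
\[
\PP\big(\err(\tilde\pi,\pi)\le(1-\alpha)n\big)\to0,\qquad
\PP\big(\|\tilde\Omega-\log\Sigma^\pi\|_F^2\le(1-\alpha)\omega^2\big)\to0 .
\]
\end{thm}

Thus the transition at $T^*$ is from nothing to almost everything. The loss in Theorem \ref{thm:upper}(i) vanishes polynomially fast above $T^*$. Below $T^*$ it is at least of order $\log n$ for every estimator, and the off-diagonal part of $\log\Sigma^\pi$ cannot be estimated better, to first order, than by zero.

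\subsection{Exact Recovery and the Oracle Property}

\begin{thm}\label{thm:exact}
Let Assumption \ref{ass} hold. Then $\err(\hat\pi,\pi)=0$ w.p.a.1 in each of the following cases.
\begin{enumerate}[(i)]
\item $T\ge T_0$, where $T_0$ is a constant depending only on $\kappa$ and $\bar n$.
\item Every $\Sigma_j$ is $2\times2$ with equal diagonal entries, and $Th\ge(2+\gamma)\log n$ for a constant $\gamma>0$.
\end{enumerate}
\end{thm}

\begin{example}
Let $n=2^v$, and let $\Sigma_j$ be the $2\times2$ correlation matrix with off-diagonal entry $\rho_j$. The threshold, both for exact recovery and for any recovery, is
\[
\frac Tv\sum_{j=1}^v\log\frac1{1-\rho_j^2}=\log16 .
\]
If $|\rho_j|=\rho$ for all $j$, the ordering is recovered exactly when $(1-\rho^2)^T<1/16$, and not at all when $(1-\rho^2)^T>1/16$. The smallest sufficient sample size is ten for $\rho=0.5$, three for $\rho=0.8$, and one for $\rho>\sqrt{15}/4$. In the last case, an unordered list of $2^v$ numbers determines the whole array.
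\end{example}

\begin{corollary}\label{cor}
Suppose that the conditions of Theorem \ref{thm:exact} hold.
\begin{enumerate}[(i)]
\item W.p.a.1, $\hat\Sigma^{\hat\pi}$ maximises the likelihood in the model in which the ordering and the factorization are known.
\item If each $\Sigma_j$ remains admissible when $\kappa$ is replaced by $2\kappa$, then
\[
\frac1n\|\log\hat\Sigma^{\hat\pi}-\log\Sigma^\pi\|_F^2=O_p\Big(\frac{\log n\cdot\log\log n}{nT}\Big).
\]
\end{enumerate}
\end{corollary}

Under the conditions of part (ii), the MLE with known ordering is unique w.p.a.1. Any test or confidence region based on it therefore remains asymptotically valid after the ordering has been selected from the same data.

\section{Unrestricted Variances and Computation}\label{sec:alg}

With $T$ of order $\log n$, pairwise correlations become informative and the problem is much easier. In this section the means and variances are arbitrary, and only the correlation matrix $\Theta^\pi$ has a Kronecker structure. Let $\hat\Theta_T$ be the sample correlation matrix. Join $i$ and $i'$ whenever
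\begin{equation}\label{rule}
|\hat\Theta_{T,ii'}|-\max_{k\ne i,i'}|\hat\Theta_{T,ik}\hat\Theta_{T,ki'}|>\kappa^2/2 .
\end{equation}

\begin{thm}\label{thm:alg}
Suppose that for every mode $j$ and all distinct levels $a,b,b'$,
\[
\kappa\le|\Theta_{j,ab}|\le1-\kappa,\qquad|\Theta_{j,ab}|\ge|\Theta_{j,ab'}\Theta_{j,b'b}|+\kappa ,
\]
the second condition being void when $n_j=2$. If $\|\hat\Theta_T-\Theta^\pi\|_\infty\le\kappa^2/8$, then (\ref{rule}) joins exactly the adjacent pairs. The factorization and the ordering are then found in $O(n^3)$ operations.
\end{thm}

For independent Gaussian data, the condition on $\hat\Theta_T$ holds w.p.a.1 when $T\ge C(\kappa)\log n$, by Bernstein's inequality and a union bound.

\section{Conclusion}\label{sec:conc}

The array underlying a Kronecker product model can be learned from a bounded number of observations, and (\ref{Tstar}) gives that number. Three questions remain open. The first is whether any polynomial-time method succeeds when $T=o(\log n)$. The second is the threshold when the variances are unrestricted and unknown. The third is the sharp threshold for exact recovery with general sub-matrices, which we have located only between $T^*$ and $T_0$.

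\appendix
\section{Appendix}

Section \ref{A1} collects the facts used throughout. Sections \ref{A2}, \ref{A3} and \ref{A4} prove Theorems \ref{thm:upper}, \ref{thm:lower} and \ref{thm:exact}, and Section \ref{A5} proves Corollary \ref{cor} and Theorem \ref{thm:alg}.

The positive constants $c$ and $C$ may change from line to line. They may depend on $\kappa,\bar n,\gamma$ and on a small number $\epsilon>0$ chosen in each proof. The constant $C$ may also depend on $T$. Inequalities are asserted for large $n$.

\subsection{Some Preliminary Results}\label{A1}

Let $Y$ be the $n\times T$ data matrix in the true order, with rows $Y_x$, $x\in X$. For a bijection $\tau:X'\to X$, let $Y^\tau$ have rows $Y_{\tau(x)}$, $x\in X'$. Put
\[
\delta^2:=(\det\Sigma)^{1/n},\qquad s^2:=\Big(\prod_{x}\Sigma_{xx}\Big)^{1/n},\qquad\text{so that}\quad\delta^2/s^2=e^{-h}.
\]
These numbers, and all eigenvalues of members of $\mathcal K_n$, lie in $[n^{-C},n^C]$.

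\begin{lemma}\label{lem:basic}
The following hold for every $\epsilon>0$ and $\Sigma\in\mathcal K_n$.
\begin{enumerate}[(i)]
\item At most $2n^{1-c}$ eigenvalues of $\Sigma$ exceed $\delta^2n^\epsilon$. At most $2n^{1-c}$ diagonal entries lie outside $[s^2n^{-\epsilon},s^2n^\epsilon]$.
\item The correlation matrix of any $k+1$ distinct variables has minimum eigenvalue at least $\kappa^{2k}$. In particular, for $x\ne z$ and $r>0$,
\begin{equation}\label{smallball}
\PP(|Y_x-Y_z|\le r)\le C(r^2/\Sigma_{xx})^{T/2}.
\end{equation}
\item $c_*\log n\le h\le C\log n$, where $c_*>0$ depends only on $\kappa,\bar n$.
\item There is $\mathcal N\subset\mathcal K_n$ with $\log|\mathcal N|\le C\log^2n$ such that, for every $\tilde\Sigma\in\mathcal K_n$, some $\Sigma'\in\mathcal N$ on the same array satisfies $(1-n^{-2})\Sigma'\preceq\tilde\Sigma\preceq(1+n^{-2})\Sigma'$.
\end{enumerate}
\end{lemma}

\begin{proof}
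The logarithm of a uniformly chosen eigenvalue is a sum of $v\le\log_2n$ independent bounded variables, with mean $\log\delta^2$. The same is true of a diagonal entry, with mean $\log s^2$. Hoeffding's inequality gives (i).

For (ii), any $k+1$ points are distinguished by at most $k$ modes, and each $\Theta_j$ has minimum eigenvalue at least $\kappa^2$. So their correlation matrix is the entrywise product of a matrix $A\succeq\kappa^{2k}I$ and another correlation matrix. Apply the Schur product theorem to $A-\kappa^{2k}I$. Conditioning on $Y_z$ then gives (\ref{smallball}).

The admissible matrices form a compact set containing no diagonal matrix. By Hadamard's inequality, $-\log\det\Theta_j$ is therefore bounded away from zero and infinity, which gives (iii). For (iv), choose each sub-matrix from an $n^{-3}$-net of the admissible matrices.
\end{proof}

Let $P$ be the projection onto the eigenvectors of $\Sigma$ whose eigenvalues exceed $\delta^2n^\epsilon$. Define the coarse and fine parts of the data by
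\[
F:=PY,\qquad\xi:=Y-F .
\]
They are independent, $P$ has rank at most $2n^{1-c}$, and each entry of $\xi$ has variance at most $\delta^2n^\epsilon$. Hence the event
\[
\mathcal E:=\Big\{\|Y\|_\Sigma^2\le2nT,\quad\|F\|_\Sigma^2\le Cn^{1-c},\quad\max_x|\xi_x|\le\delta n^\epsilon\Big\}
\]
holds w.p.a.1. On $\mathcal E$ we have $\|Y\|_F\le n^C$.

For any $\Sigma'\in\mathcal K_n$, define $\delta'$ and $P'$ in the same way. Let $\mathcal G(\Sigma')$ be a $\delta$-net, in the Frobenius norm, of $\{P'W:\|W\|_F\le n^C\}$. This set is a ball of dimension at most $2Tn^{1-c}$, so we can take
\begin{equation}\label{netG}
\log|\mathcal G(\Sigma')|\le Cn^{1-c}\log n .
\end{equation}

\subsection{Proof of Theorem \ref{thm:upper}}\label{A2}

We begin with a lemma showing that a map which preserves most adjacencies is almost a relabelling.

\begin{lemma}\label{lem:rigid}
Let $\tau:X'\to X$ be a bijection between the arrays of two members of $\mathcal K_n$. Suppose that $\tau$ preserves adjacency and non-adjacency for all but $q$ pairs, where $q\log^2n=o(n)$. Then $\tau$ agrees with a relabelling at all but $Cq\log^2n$ points.
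\end{lemma}

\begin{proof}
Call $x\in X'$ regular if $\tau$ maps the neighbours of $x$ onto those of $\tau(x)$. Call $x$ clean if it and all its neighbours are regular. At most $2q$ points are not regular, so at most $Cq\log n$ are not clean.

The neighbours of a point form disjoint cliques, one for each mode, with no edges between them. If $x$ is clean, $\tau$ preserves this structure. Hence some relabelling $\varphi_x$ agrees with $\tau$ at $x$ and at its neighbours. A point $z$ at distance two from $x$ is a common neighbour of two non-adjacent neighbours $u,u'$ of $x$. The points $\tau(u)$ and $\tau(u')$ have only one common neighbour other than $\tau(x)$. Both $\tau(z)$ and $\varphi_x(z)$ must equal it. So $\varphi_x$ agrees with $\tau$ up to distance two from $x$. A relabelling is determined by its values at one point and its neighbours. Therefore $\varphi_x=\varphi_{x'}$ whenever $x$ and $x'$ are clean and adjacent.

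Now draw $x$ and $z$ independently and uniformly from $X'$, and pass from $x$ to $z$ by changing the modes one at a time in a fixed order. Each of the $O(\log n)$ points of this path is uniform. So there is an $x$ for which the path is entirely clean for all but $Cq\log^2n$ points $z$. For these $z$ we have $\tau(z)=\varphi_z(z)=\varphi_x(z)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
The quantity $Th/2-\log n$ is at least $(\gamma/2)\log n$, and also at least $\gamma Th/(4+2\gamma)$. Take $\epsilon:=c_*\gamma/(24+12\gamma)$, which does not depend on $T$. By Lemma \ref{lem:basic}(iii),
\begin{equation}\label{slack}
n^{1+3\epsilon T}e^{-Th/2}\le n^{-\gamma/4}.
\end{equation}
Put $\eta:=\delta n^{2\epsilon}$. Call $x\in X$ \textit{ambiguous} if $|F_x-F_z|\le2\eta$ for some $z\ne x$. On $\mathcal E$ this implies $|Y_x-Y_z|\le4\eta$. If $\Sigma_{xx}\ge s^2n^{-\epsilon}$, the probability that the latter holds for some $z\ne x$ is at most $Cn^{-\gamma/4}$, by (\ref{smallball}) and (\ref{slack}). By Lemma \ref{lem:basic}(i) and Markov's inequality, w.p.a.1 at most $n^{1-c}$ points are ambiguous. We add this property to $\mathcal E$.

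\subsubsection*{The coarse part gives a short list}

A \textit{candidate} is a pair $(\Sigma',\tau)$, where $\Sigma'\in\mathcal N$ has array $X'$ and $\tau:X'\to X$ is a bijection. It induces a covariance matrix $\Gamma$ on $X$ through $\Gamma_{\tau(x),\tau(z)}=\Sigma'_{xz}$, and $\|Y\|_\Gamma=\|Y^\tau\|_{\Sigma'}$.

Put $\hat\tau:=\pi\circ\hat\pi^{-1}$. Comparing the MLE with the truth gives $\|Y^{\hat\tau}\|^2_{\hat\Sigma}\le Cn\log n$ on $\mathcal E$. So replacing $\hat\Sigma$ by its approximation in $\mathcal N$ changes the objective function by $o(1)$. The resulting candidate satisfies
\begin{equation}\label{compete}
\|Y\|_\Gamma^2+T\log\det\Gamma\le\|Y\|_\Sigma^2+T\log\det\Sigma+1 .
\end{equation}

Consider, on $\mathcal E$, any candidate satisfying (\ref{compete}). Then $\delta'\le C\delta$ and $\|Y^\tau\|_{\Sigma'}^2\le Cn\log n$, so
\[
\|(I-P')Y^\tau\|_F^2\le\delta'^2n^\epsilon\|Y^\tau\|_{\Sigma'}^2\le C\delta^2n^{1+\epsilon}\log n .
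\]
Take $G\in\mathcal G(\Sigma')$ within $\delta$ of $P'Y^\tau$. Since $\|\xi\|_F^2\le\delta^2n^{1+2\epsilon}$, we get $\|G-F^\tau\|_F^2\le C\delta^2n^{1+2\epsilon}$. Hence $|G_x-F_{\tau(x)}|\le\eta$ for all but $Cn^{1-2\epsilon}$ points $x\in X'$. If in addition $\tau(x)$ is not ambiguous, then $\tau(x)$ is the only $z$ with $|G_x-F_z|\le\eta$.

Given $F$, the candidate is therefore determined by $\Sigma'$, by $G$, and by the values of $\tau$ on a set of at most $Cn^{1-c}$ points. Let $\mathcal L(F)$ be the list of all candidates that can be described in this way. It depends on the data only through $F$. On $\mathcal E$ it contains every candidate satisfying (\ref{compete}). By (\ref{netG}) and Lemma \ref{lem:basic}(iv),
\begin{equation}\label{list}
\log|\mathcal L(F)|\le Cn^{1-c}\log n .
\end{equation}

\subsubsection*{The fine part eliminates wrong candidates}

Fix a candidate. Let $M:=\Sigma^{1/2}\Gamma^{-1}\Sigma^{1/2}$ have eigenvalues $\lambda_1,\ldots,\lambda_n\in[n^{-C},n^C]$, and put
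\[
B:=\frac12\log\det\frac{I+M}2-\frac14\log\det M=\frac12\sum_{i=1}^n\log\cosh\Big(\frac{\log\lambda_i}2\Big).
\]
Write $\xi=\Sigma^{1/2}UZ$, where the columns of $U$ are an orthonormal basis of the range of $I-P$, and $Z$ is a standard Gaussian matrix independent of $F$. Then $\|Y\|_\Sigma^2=\|F\|_\Sigma^2+\|Z\|_F^2$. On $\mathcal E$, (\ref{compete}) implies
\begin{equation}\label{compete2}
\|Y\|_\Gamma^2-\|Z\|_F^2\le T\log\det M+Cn^{1-c}.
\end{equation}
Since $\|Y\|_\Gamma=\|M^{1/2}(UZ+\Sigma^{-1/2}F)\|_F$, we have
\begin{align*}
\EE\Big[\exp\Big(-\tfrac14\big(\|Y\|_\Gamma^2-\|Z\|_F^2\big)\Big)\,\Big|\,F\Big]
&\le\det\Big(\frac{I+U\tp MU}2\Big)^{-T/2}\\
&\le\det\Big(\frac{I+M}2\Big)^{-T/2}\exp(Cn^{1-c}\log n).
\end{align*}
The first inequality follows by completing the square in the Gaussian integral, because the quadratic $\|Z\|_F^2+\|Y\|_\Gamma^2$ in $Z$ has a non-negative minimum. The second follows from eigenvalue interlacing, because $U$ omits at most $2n^{1-c}$ dimensions. By Markov's inequality, (\ref{compete2}) has conditional probability at most $\exp(-TB+Cn^{1-c}\log n)$ given $F$.

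Now take a union bound over $\mathcal L(F)$, using (\ref{list}). W.p.a.1, every candidate satisfying (\ref{compete}) has $B\le Cn^{1-c}\log n$. Since $u^2\le C(1+|u|)\log\cosh(u/2)$ for all real $u$, it also has $\|\log M\|_F^2\le Cn^{1-c}\log^2n$.

For positive definite matrices $A_1,A_2$,
\begin{equation}\label{emi}
\|\log A_1-\log A_2\|_F\le\|\log(A_1^{-1/2}A_2A_1^{-1/2})\|_F
\end{equation}
(\cite{Bhatia}, Theorem 6.1.4). Apply this to $\Sigma$ and $\Gamma$, and then to $\hat\Sigma$ and its approximation in $\mathcal N$. Part (i) follows.

\subsubsection*{Parts (ii) and (iii)}

By (\ref{loglin}), each pair whose adjacency is changed by $\hat\tau$ contributes at least $\kappa^2$ to the squared norm in (i). So there are at most $Cn^{1-c}$ such pairs, and Lemma \ref{lem:rigid} gives (ii).

Relabel $\hat\Sigma$ as in (iii). Then $\hat\tau$ is a permutation of $X$ that moves at most $n^{1-c}$ points. Applying it changes $\log\hat\Sigma$ by a matrix of rank at most $2n^{1-c}$ and spectral norm at most $C\log n$. Together with (i), this gives $n^{-1}\|\log\hat\Sigma-\log\Sigma\|_F^2\le n^{-c}$. Write $\log\hat\Sigma_j-\log\Sigma_j=a_jI+S_j$ with $\tr S_j=0$, and put $a:=\sum_ja_j$. By (\ref{loglin}),
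\[
a^2+\sum_{j}\|S_j\|_F^2/n_j=n^{-1}\|\log\hat\Sigma-\log\Sigma\|_F^2\le n^{-c}.
\]
Finally,
\[
\Sigma^{-1/2}\hat\Sigma\Sigma^{-1/2}=e^a\bigotimes_{j}\Sigma_j^{-1/2}\exp(\log\Sigma_j+S_j)\Sigma_j^{-1/2},
\]
and the $j$th factor is within $C\|S_j\|_F$ of the identity. This gives (iii). None of the exponents $c$ above depends on $T$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}\label{A3}

\begin{proof}
Let $y$ be the observed $n\times T$ matrix and put $\iota:=\pi^{-1}$, so that $Y_x=y_{\iota(x)}$. We may condition on any randomisation used by the estimators. Say that an estimator \textit{succeeds} if the corresponding event in the theorem occurs. Let $\epsilon>0$ be chosen below, and put
\[
\eta:=\delta n^{2\epsilon},\qquad K:=n^{1+3\epsilon T}e^{-Th/2}\ge n^{\gamma/2}.
\]

\subsubsection*{Typical data}

Call $Y$ \textit{typical} if
\begin{enumerate}[(a)]
\item $\|Y\|_F\le n^C$, and $\max_x|Y_x-G_x|\le\eta$ for some $G\in\mathcal G(\Sigma)$;
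\item apart from at most $n^{1-c}$ exceptional points, every $x$ satisfies $|Y_x|\le sn^\epsilon$ and $\#\{z:|Y_z-Y_x|\le2\eta\}\le K$.
\end{enumerate}
Property (a) holds on $\mathcal E$. For (b), take $x$ with $\Sigma_{xx}\in[s^2n^{-\epsilon},s^2n^\epsilon]$. Then $\PP(|Y_x|>sn^\epsilon)\le Tn^{-\epsilon}$. By (\ref{smallball}), the count in (b) has mean at most $1+Cn^{-\epsilon/2}K$. Lemma \ref{lem:basic}(i) and two applications of Markov's inequality show that $Y$ is typical w.p.a.1.

\subsubsection*{Success makes many points predictable}

Fix a total order on $X$. We claim that there is $\alpha'>0$, depending only on $\alpha,\kappa,\bar n$, with the following property. On success, there are at least $\alpha'n$ \textit{predictable} points $x$. At such a point, $\iota(x)$ lies in a set of at most $n^{2\epsilon}$ values determined by $y$, one relabelling, and the values of $\iota$ at earlier points.

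For $\tilde\pi$ this is immediate, with $\alpha'=\alpha$. For $\tilde\Omega$, which we may take to be symmetric, put $\Omega:=\log\Sigma^\pi$. Success implies
\[
\sum_{i\ne i'}\tilde\Omega_{ii'}^2\le4\omega^2\le Cnv,\qquad
\sum_{\pi(i),\pi(i')\text{ adjacent}}\big[\Omega_{ii'}^2-(\tilde\Omega_{ii'}-\Omega_{ii'})^2\big]\ge\alpha\omega^2\ge\alpha\kappa^2nv .
\]
The second sum has at most $\bar nnv$ terms. Each is at most a constant, depending only on $\kappa$, times $\min(1,|\tilde\Omega_{ii'}|)$. So for some $\alpha_1=\alpha_1(\alpha,\kappa,\bar n)>0$, at least $\alpha_1nv$ adjacent pairs belong to the graph
\[
H(y):=\{\{i,i'\}:|\tilde\Omega_{ii'}|\ge\alpha_1\}.
\]
By the first sum, at most $Cn^{1-\epsilon}v$ vertices of $H(y)$ have degree above $n^\epsilon$. Discarding the adjacent pairs that touch them leaves at least $\alpha_1nv/2$ pairs. Every point has at most $\bar nv$ neighbours, so at least $\alpha_1n/(2\bar n)$ points $x$ are the later end of a remaining pair. For such an $x$, there is an earlier neighbour $z$ such that $\iota(z)$ has degree at most $n^\epsilon$ in $H(y)$ and is joined to $\iota(x)$. This leaves at most $\bar nvn^\epsilon\le n^{2\epsilon}$ values, and proves the claim.

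\subsubsection*{Counting}

Let $N(y)$ be the number of orderings for which $Y$ is typical and the estimator succeeds. To specify such an ordering, first choose $G$, the relabelling, the predictable points, the exceptional points, and the values of $\iota$ at the exceptional points. There are at most $e^{Cn}$ choices, by (\ref{netG}) and because there are at most $v!(\bar n!)^v$ relabellings.

Then go through the other points in order. A predictable point allows at most $n^{2\epsilon}$ values. At any other point $x$, the row $y_{\iota(x)}$ is within $\eta$ of $G_x$, and by (b) there are at most $K$ such rows. Hence
\[
N(y)\le e^{Cn}n^{2\epsilon n}K^{(1-\alpha')n}.
\]
By (a) and (b), the set $\{y:N(y)>0\}$ has volume at most $e^{Cn}(sn^\epsilon)^{nT}$. Under every ordering, the density of $y$ is at most $\delta^{-nT}$. Therefore
\begin{align*}
\PP(\text{success},\ Y\text{ typical})&\le\frac{\delta^{-nT}}{n!}\int N(y)\,dy
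\le e^{Cn}n^{6\epsilon Tn}\big(ne^{-Th/2}\big)^{-\alpha'n}\\
&\le e^{Cn}n^{(6\epsilon T-\alpha'\gamma/2)n},
\end{align*}
where the second inequality uses $n!\ge(n/e)^n$ and $s/\delta=e^{h/2}$. The choice $\epsilon:=\alpha'\gamma/(24T)$ makes this tend to zero.
\end{proof}

\subsection{Proof of Theorem \ref{thm:exact}}\label{A4}

The proof uses three lemmas. For a permutation $\sigma$ of $X$ other than the identity, let $E$ be the set of moved points and put $m:=|E|$. Let $d$ be $m$ minus the number of non-trivial cycles, so that $m/2\le d<m$. Put $\Delta:=Y^\sigma-Y$ and $L:=\log^4n$. Call $\sigma$ \textit{feasible} if
\[
m\le n^{1-c_0}\qquad\text{and}\qquad\|\Delta\|_\Sigma^2\le mL .
\]

\begin{lemma}\label{lem:feas}
Under the conditions of Theorem \ref{thm:upper}, w.p.a.1 either $\err(\hat\pi,\pi)=0$ or some permutation is feasible.
\end{lemma}

\begin{proof}
Relabel as in Theorem \ref{thm:upper}(iii), and suppose that $\sigma:=\hat\tau$ is not the identity. It moves at most $n^{1-c_0}$ points. Comparing $(\hat\Sigma,\hat\pi)$ with $(\hat\Sigma,\pi)$ gives $\|Y^\sigma\|_{\hat\Sigma}^2\le\|Y\|_{\hat\Sigma}^2\le4nT$. Let $\Sigma'\in\mathcal N$ approximate $\hat\Sigma$. Then $\Sigma/2\preceq\Sigma'\preceq2\Sigma$ and $\|Y+\Delta\|^2_{\Sigma'}\le\|Y\|^2_{\Sigma'}+1$. Expanding the square gives
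\[
\|\Delta\|_{\Sigma'}^2\le2\|\Delta\|_{\Sigma'}\|Q\Sigma'^{-1/2}Y\|_F+1,
\]
where $Q$ is the projection onto the image under $\Sigma'^{-1/2}$ of the vectors supported on $E$.

For fixed $E$ and fixed $\Sigma'\succeq\Sigma/2$, the variable $\|Q\Sigma'^{-1/2}Y\|_F^2$ is stochastically at most $2\chi^2_{mT}$. It exceeds $m\log^3n$ with probability at most $2^{mT/2}\exp(-m\log^3n/8)$. There are at most $n^m$ sets $E$ of size $m$, and $\log|\mathcal N|\le C\log^2n$. So w.p.a.1 it exceeds this bound for no such pair $(E,\Sigma')$. Then $\|\Delta\|_\Sigma^2\le Cm\log^3n\le mL$.
\end{proof}

Let $V$ be the space of vectors that are supported on $E$ and sum to zero on each cycle of $\sigma$. It has dimension $d$ and contains the columns of $\Delta$. Let the columns of $J$ be a basis of the lattice $V\cap\mathbb Z^X$, and define
\[
\mathcal D_\sigma(A):=\det(J\tp AJ).
\]
This does not depend on the basis.

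Given a total order on $X$, let $R$ be the set of moved points that are not last in their cycle, so that $|R|=d$. Let $w_x(A)$ be the variance of coordinate $x$ of an $N(0,A)$ vector given all earlier coordinates. For an $n\times T$ matrix $W$, let the \textit{innovation} $e_x$ be $W_x$ minus the corresponding linear predictor from the earlier rows. The Cholesky decomposition gives
\begin{equation}\label{chol}
\|W\|_A^2=\sum_x|e_x|^2/w_x(A),\qquad\det A=\prod_xw_x(A).
\end{equation}

\begin{lemma}\label{lem:vol}
\begin{enumerate}[(i)]
\item For every total order and positive definite $A$, we have $\mathcal D_\sigma(A^{-1})\ge\prod_{x\in R}w_x(A)^{-1}$.
\item Suppose that $Y=F+\xi$, where $\xi$ is independent of $F$ and has independent $N(0,\Gamma)$ columns, with $\Gamma$ positive definite. Then
\[
\PP\big(\|\Delta\|_\Sigma^2\le mL\mid F\big)\le(2eL)^{dT/2}\big[\mathcal D_\sigma(\Gamma)\,\mathcal D_\sigma(\Sigma^{-1})\big]^{-T/2}.
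\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathbf 1_x$ be the coordinate vectors. Take $J$ to have columns $\mathbf 1_x-\mathbf 1_{x^*}$, $x\in R$, where $x^*$ is the last point of the cycle of $x$. A vector in $V$ equals $Ju$, where $u$ is its restriction to $R$. Its value at $x^*$ is minus the sum of its values at the earlier points of the cycle. Hence its innovations $(e_x)_{x\in R}$ are a unit lower triangular linear function of $u$. By (\ref{chol}), $u\tp J\tp A^{-1}Ju\ge\sum_{x\in R}e_x^2/w_x(A)$. Taking determinants gives (i).

For (ii), let $u$ be the $d\times T$ restriction of $\Delta$ to $R$. The vectors $\mathbf 1_{\sigma(x)}-\mathbf 1_x$, $x\in R$, are another basis of the lattice. So, given $F$, the density of $u$ is at most $(2\pi)^{-dT/2}\mathcal D_\sigma(\Gamma)^{-T/2}$. The ellipsoid $\{u:\|Ju\|_\Sigma^2\le mL\}$ has volume at most $\mathcal D_\sigma(\Sigma^{-1})^{-T/2}(2\pi e\,mL/(dT))^{dT/2}$. Multiply the two bounds and use $m\le2d$.
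\end{proof}

A \textit{node} of depth $\ell$ is the set of points with given levels in the first $\ell$ modes. Its \textit{children} are the nodes of depth $\ell+1$ that it contains. A \textit{tree order} is obtained by ordering the children of each node in any way, and comparing two points at the node where they separate. For a tree order and $A=A_1\otimes\cdots\otimes A_v$,
\begin{equation}\label{prodw}
w_x(A)=\prod_{j=1}^vw_{x,j}(A_j).
\end{equation}
Here $w_{x,j}(A_j)$ is the variance under $N(0,A_j)$ of level $x_j$, given the levels that precede it at the node of depth $j-1$ containing $x$. To see this, condition on the earlier children of the root. The child containing $x$ then has covariance matrix $w_{x,1}(A_1)\,A_2\otimes\cdots\otimes A_v$, and (\ref{prodw}) follows by induction.

\begin{lemma}\label{lem:iso}
For every $\sigma$ there is a tree order such that
\[
\sum_{x\in R}\log\big[w_x(\Sigma)w_x(\Sigma^{-1})\big]\le-c_1d\log(n/m)+Cd\sqrt v,
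\]
where $c_1>0$ depends only on $\kappa$ and $\bar n$.
\end{lemma}

\begin{proof}
At each node, order the children by increasing number of points of $E$. Let $x$ be uniform on $E$, and put $f_j:=\log[w_{x,j}(\Sigma_j)w_{x,j}(\Sigma_j^{-1})]$. This is a bounded function of $x_1,\ldots,x_j$.

Condition on $x_1,\ldots,x_{j-1}$. Number the $k=n_j$ levels in their order at this node. Their conditional probabilities satisfy $p_1\le\cdots\le p_k$. Let $\phi_a$ be the sum of the values of $f_j$ over the first $a$ levels. Partition $\Sigma_j$ after these levels, with diagonal blocks $A_{11}$ and $A_{22}$. By (\ref{chol}) and the formula for a partitioned inverse,
\[
\phi_a=\log\frac{\det A_{11}\det A_{22}}{\det\Sigma_j}\quad(1\le a<k),\qquad\phi_k=0 .
\]
By Fischer's inequality, $\phi_a>0$ for $a<k$ unless $\Sigma_j$ is block diagonal. The admissible matrices form a compact set that is closed under permuting the levels, and none of them is block diagonal. So $\phi_a\ge c'$ for some $c'=c'(\kappa,\bar n)>0$. Summation by parts gives
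\[
\EE[f_j\mid x_1,\ldots,x_{j-1}]=\sum_{a<k}(p_a-p_{a+1})\phi_a\le-c'(p_k-p_1)\le-c'(p_j^{\max}-1/n_j),
\]
where $p_j^{\max}:=p_k$.

The conditional probabilities of the successive levels of $x$ multiply to $1/m$. Hence, for every $x\in E$,
\[
\log(n/m)\le\sum_j\log(n_jp_j^{\max})\le\bar n\sum_j(p_j^{\max}-1/n_j).
\]
It follows that $\sum_jf_j\le-(c'/\bar n)\log(n/m)+\zeta(x)$, where $\zeta$ is a sum of $v$ bounded martingale differences. Thus $\sum_{x\in E}|\zeta(x)|\le Cm\sqrt v$. Sum over $x\in R$ and use (\ref{prodw}).
\end{proof}

By Lemma \ref{lem:feas}, it suffices to show that w.p.a.1 no permutation is feasible.

\begin{proof}[Proof of Theorem \ref{thm:exact}(i)]
If $T\ge4/c_*$, Theorem \ref{thm:upper} applies with $\gamma=2$, and $c_0$ depends only on $\kappa,\bar n$. Use Lemma \ref{lem:vol}(ii) with $F=0$ and $\Gamma=\Sigma$. Bound both determinants by Lemma \ref{lem:vol}(i), with the order of Lemma \ref{lem:iso}. For $m\le n^{1-c_0}$ this gives
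\[
\PP(\sigma\text{ is feasible})\le\exp\big(-\tfrac12c_0c_1Td\log n+Cd\sqrt v\big)\le n^{-c_0c_1Tm/8}.
\]
At most $n^m$ permutations move $m$ points. The sum over $\sigma$ therefore tends to zero if $T\ge T_0:=\max\{4/c_*,16/(c_0c_1)\}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:exact}(ii)]
Feasibility is unchanged by rescaling the data and $\Sigma$ together, so we may assume $\Sigma=\Theta$. Identify $X$ with $\{0,1\}^v$. Let $\rho_j$ be the correlation in mode $j$, put $\beta_j:=-\log(1-\rho_j^2)$, and number the modes so that $\beta_1\le\cdots\le\beta_v$. Then $\sum_j\beta_j=2h$ and $\delta^2=e^{-h}$. The matrix $\Sigma$ commutes with the translations $x\mapsto x+g\pmod2$, and so does every function of $\Sigma$. We only consider permutations with $m\le n^{1-c_0}$.

We use a different splitting of the data in this proof. Let $\Gamma$ be obtained from $\Sigma$ by replacing each eigenvalue $\lambda$ with $\min(\lambda,\delta^2)$. On a larger probability space, write $Y=F+\xi$, where $F$ and $\xi$ are independent with independent $N(0,\Sigma-\Gamma)$ and $N(0,\Gamma)$ columns. Let $\epsilon\le\gamma/(8T)$ be chosen below, and put
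\[
\eta:=\delta n^\epsilon,\qquad\Sigma_\eta:=\Sigma+\eta^2I .
\]

Fix an integer $k>4/\gamma$. Call $F$ \textit{spread out} if no ball of radius $\eta n^\epsilon$ contains more than $k$ of its rows. W.p.a.1, $\max_x|\xi_x|\le\eta$ and $F$ is spread out. Indeed, if the first property holds and the second fails, then some row of $Y$ has $k$ other rows within $4\eta n^\epsilon$ of it. By Lemma \ref{lem:basic}(ii), this has probability at most $Cn^{k+1}(\delta n^{2\epsilon})^{Tk}\le Cn^{1-k\gamma/4}$.

When $\max_x|\xi_x|\le\eta$, every feasible $\sigma$ satisfies
\begin{equation}\label{plaus}
\|F^\sigma-F\|^2_{\Sigma_\eta}\le2\|\Delta\|_\Sigma^2+2\eta^{-2}\|\xi^\sigma-\xi\|_F^2\le3mL .
\end{equation}
Call $\sigma$ \textit{plausible} if $\|F^\sigma-F\|^2_{\Sigma_\eta}\le3mL$. This property depends on the data only through $F$. We shall count the plausible permutations, and then bound the probability that each is feasible.

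\subsubsection*{Cells and suitable orders}

Given $\sigma$, start from the root and keep splitting any node that contains more than $n^\epsilon$ points of $E$ into its two children. The resulting nodes partition $X$, and we call them \textit{cells}. Let $\ell(x)$ be the depth of the cell containing $x$.

For $g\in\{0,1\}^v$, let $\prec_g$ be the tree order that always puts level $g_j$ first in mode $j$. Put
\[
r_x(g):=\sum_{j\le\ell(x)}\beta_j\big(1\{x_j=g_j\}-\tfrac12\big).
\]
Say that $g$ \textit{suits} $\sigma$ if
\begin{enumerate}[(a)]
\item under $\prec_g$, at most $mn^{-c}$ points $x\in E$ have $w_x(\Sigma_\eta)>2\eta^2$;
\item $\sum_{x\in E}|r_x(g)|\le Cm\sqrt v$.
\end{enumerate}
With appropriate constants, at least half of all $g$ suit any given $\sigma$. For (b), this follows from Markov's inequality, because $\EE r_x(g)^2\le Cv$ for uniform $g$. For (a), (\ref{chol}) and Lemma \ref{lem:basic}(i) give, under any order,
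\[
\sum_x\log\frac{w_x(\Sigma_\eta)}{\eta^2}=\log\det(I+\eta^{-2}\Sigma)\le n^{1-\epsilon}+Cn^{1-c}\log n .
\]
Every term on the left is non-negative. So only a polynomially small fraction of all points have $w_x(\Sigma_\eta)>2\eta^2$. Translation by $g$ carries $\prec_0$ to $\prec_g$ and preserves $\Sigma_\eta$. For uniform $g$, each fixed $x$ is therefore such a point with polynomially small probability. Markov's inequality gives (a).

With $R$ defined by the order $\prec_g$, put
\[
S(\sigma,g):=\sum_{x\in R}\big(v-\ell(x)\big).
\]

\subsubsection*{Counting the plausible permutations}

Fix $g$, $m$ and an $F$ that is spread out. We claim that
\begin{equation}\label{count}
\sum_\sigma2^{-S(\sigma,g)}\le C^m,
\end{equation}
where the sum is over the plausible $\sigma$ that move $m$ points and that $g$ suits.

At each depth at most $mn^{-\epsilon}$ nodes are split, so at most $m$ are split in total. There are at most $C^m$ binary trees with at most $m$ internal nodes. So there are at most $C^m$ partitions into cells, each with at most $m+1$ cells. For each partition there are at most $C^m$ choices of the numbers $d_Q:=|R\cap Q|$, where $Q$ ranges over the cells. These determine $S$, and they leave at most $\prod_Q|Q|^{d_Q}=2^S$ choices of $R$. It remains to show that each $R$ corresponds to at most $C^m$ of the permutations in the sum.

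Go through $X$ in the order $\prec_g$. If $x\notin R$, then $x$ is fixed or is last in its cycle, and $\sigma(x)$ is determined by the earlier values. It is the point reached by following the earlier values of $\sigma$ backwards from $x$ as far as possible.

For the points of $R$, let $e_x$ be the innovations of $F^\sigma-F$ under $\Sigma_\eta$. By (\ref{chol}), plausibility and (a), we have $|e_x|\le\eta n^\epsilon$ for all but $mn^{-c}+6mLn^{-2\epsilon}\le m/\log n$ points of $R$. Specifying these exceptional points and their images takes at most $2^me^m$ choices. At any other $x\in R$, the row $F_{\sigma(x)}$ lies in a ball of radius $\eta n^\epsilon$ whose centre is determined by $F$ and the earlier values of $\sigma$. This leaves at most $k$ choices of $\sigma(x)$, and (\ref{count}) follows.

\subsubsection*{The probability that a permutation is feasible}

Let $g$ suit $\sigma$, and put $p_\sigma:=\PP(\sigma\text{ is feasible}\mid F)$. We first bound $\mathcal D_\sigma(\Gamma)$. Write $\log\Gamma=-hI-N$, where $N$ is the positive part of $-hI-\log\Sigma$. By translation invariance, every diagonal entry of $N$ equals its mean eigenvalue. This is at most $C\sqrt v$, because the logarithm of a uniformly chosen eigenvalue of $\Sigma$ has mean $-h$ and variance at most $Cv$. If the columns of $U$ are an orthonormal basis of $V$, then
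\[
\log\mathcal D_\sigma(\Gamma)\ge\log\det(U\tp\Gamma U)\ge\tr\big(U\tp(\log\Gamma)U\big)\ge-dh-\sum_{x\in E}N_{xx}\ge-dh-Cd\sqrt v .
\]
The first inequality holds because $\det(J\tp J)$ is a positive integer. The second is Jensen's inequality, applied with $U$ chosen to diagonalise $U\tp\Gamma U$. The third holds because $N\succeq0$ and $V$ is supported on $E$. By Lemma \ref{lem:vol}, every tree order therefore gives
\begin{equation}\label{master}
\log p_\sigma\le\frac T2\sum_{x\in R}\big[h+\log w_x(\Sigma)\big]+Cd\sqrt v,
\end{equation}
where $R$ and $w_x$ refer to that order. We apply this with two different orders.

The first is the order of Lemma \ref{lem:iso}. The inverse of $\Sigma_j$ is $e^{\beta_j}$ times the correlation matrix with parameter $-\rho_j$. So (\ref{prodw}) gives $w_x(\Sigma^{-1})=e^{2h}w_x(\Sigma)$, and each summand in (\ref{master}) equals $\frac12\log[w_x(\Sigma)w_x(\Sigma^{-1})]$. Hence
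\begin{equation}\label{b1}
\log p_\sigma\le-\tfrac14c_0c_1d\log n+Cd\sqrt v .
\end{equation}

The second order follows $\prec_g$ at the split nodes. At the nodes within a cell, it puts first the child with fewer points of $E$. The cells appear in the same sequence as under $\prec_g$. So each cycle ends in the same cell under both orders, and the numbers $d_Q$ are the same. By (\ref{prodw}), $\log w_x(\Sigma)$ equals $-2h$ plus the sum of $\beta_j$ over the modes in which $x$ lies in the first child. Within its cell, a point $x\in E$ lies in the first child at most $\log_2n^\epsilon=\epsilon v$ times, since each occurrence at least halves the number of points of $E$. Thus, for $x\in E$,
\begin{align*}
h+\log w_x(\Sigma)&\le-\frac12\sum_{j>\ell(x)}\beta_j+|r_x(g)|+\beta_v\epsilon v\\
&\le-\frac{v-\ell(x)}v\,h+|r_x(g)|+\beta_v\epsilon v,
\end{align*}
where the second inequality holds because the $\beta_j$ are increasing. Now use $Th\ge(2+\gamma)v\log2$ and (b) in (\ref{master}). With a constant $C_1$ that does not depend on $\epsilon$,
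\begin{equation}\label{b2}
\log p_\sigma\le-(1+\gamma/2)S(\sigma,g)\log2+C_1\epsilon d\log n+Cd\sqrt v .
\end{equation}

Average (\ref{b1}) and (\ref{b2}) with weights $\gamma/(2+\gamma)$ and $2/(2+\gamma)$. The constants $c_0$ and $c_1$ do not depend on the present $\epsilon$. So if we take $\epsilon\le\gamma c_0c_1/(16C_1)$, then
\begin{equation}\label{prob}
p_\sigma\le2^{-S(\sigma,g)}n^{-cm}.
\end{equation}

\subsubsection*{Summation}

At least half of all $g$ suit each $\sigma$. For $F$ spread out, (\ref{count}) and (\ref{prob}) therefore give
\[
\sum_{\sigma\text{ plausible}}p_\sigma\le\frac2{2^v}\sum_g\ \sum_{\substack{\sigma\text{ plausible}\\ g\text{ suits }\sigma}}2^{-S(\sigma,g)}n^{-cm}\le2\sum_{m\ge2}C^mn^{-cm}\to0 .
\]
W.p.a.1, $F$ is spread out and, by (\ref{plaus}), every feasible permutation is plausible. Hence w.p.a.1 no permutation is feasible.
\end{proof}

\subsection{Proofs of Corollary \ref{cor} and Theorem \ref{thm:alg}}\label{A5}

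\begin{proof}[Proof of Corollary \ref{cor}]
If $\err(\hat\pi,\pi)=0$, then $\hat\pi=\pi$ after relabelling. So the MLE lies in the submodel with the true ordering and factorization, and it maximises the likelihood there. This proves (i).

For (ii) we use the sample complexity theorem of \cite{FORW}. With sub-matrices of bounded size, it states the following for a known ordering and unrestricted positive definite sub-matrices. If $t\ge1$ and $nT\ge Cv^2t^2$, then with probability at least $1-ve^{-ct^2}-v^2(\sqrt{nT}/(Cv))^{-c}$ the MLE $\check\Sigma$ is unique and satisfies
\[
\|\log(\Sigma^{-1/2}\check\Sigma\Sigma^{-1/2})\|_F^2\le Cvt^2/T .
\]
Moreover, its suitably scaled sub-matrices satisfy the same bound with $nT$ in place of $T$.

Take $t^2=C\log v$. By the margin assumed in (ii), these sub-matrices are admissible w.p.a.1. Then $\hat\Sigma=\check\Sigma$ by part (i), and (\ref{emi}) gives the rate.
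\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alg}]
The left side of (\ref{rule}) is within $3\kappa^2/8$ of its population value. It suffices to show that this value is at most zero for non-adjacent points and at least $\kappa^2$ for adjacent ones.

Suppose that $x$ and $x'$ differ in at least two modes. Let $z$ be obtained from $x$ by changing one of these levels to that of $x'$. Then $\Theta_{xz}\Theta_{zx'}=\Theta_{xx'}$, so the value is at most zero.

Suppose that they differ only in mode $j$, with levels $a$ and $b$, and let $z$ be a third point. Then $\Theta_{xz}\Theta_{zx'}=\Theta_{j,az_j}\Theta_{j,z_jb}\,r^2$, where $r$ is the product of the correlations between $x$ and $z$ in the other modes. If $z_j\notin\{a,b\}$, the gap $|\Theta_{xx'}|-|\Theta_{xz}\Theta_{zx'}|$ is at least $\kappa$ by assumption. Otherwise $|r|\le1-\kappa$, and the gap is $|\Theta_{j,ab}|(1-r^2)\ge\kappa^2$.

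To read off the ordering, pick a vertex $o$ of the graph. Its neighbours form one clique of size $n_j-1$ for each mode $j$, and they name the levels other than that of $o$. A variable has the level named by a neighbour $u$ exactly when it is closer to $u$ than to $o$ in the graph. Computing (\ref{rule}) and these distances takes $O(n^3)$ operations.
\end{proof}

\end{document}
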